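\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\O{\mathcal{O}}
\def\J{\mathcal{J}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\bmu{\boldsymbol{\mu}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Circle actions, signatures and codimension]{Circle actions, the signature, and the codimension of the fixed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth circle action on a closed oriented manifold of nonzero signature has a fixed component of nonzero signature whose codimension is bounded in terms of the sum of the even Betti numbers alone. No spin or complex structure is assumed, and there is no restriction on the isotropy groups or on the dimension of the fixed set. A vanishing theorem follows: a manifold with a nontrivial circle action has signature zero once its rational connectivity is large compared with its Betti numbers. For isolated fixed points, the dimension is bounded by a function of the number of distinct isotropy representations. This settles the qualitative form of Kosniowski's problem for oriented manifolds of nonzero signature. The proof expands the twisted signature as a product over weight spaces and studies its poles at roots of unity.
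\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Since the 1960s, fixed point formulas have been used to show that a topologically nontrivial manifold cannot have a group action with too small a fixed set. For involutions this is the theme of the work of Conner and Floyd~\cite{CF} and of Boardman~\cite{Boardman}. For the circle, the formulas of Atiyah, Bott and Singer~\cite{AB,AS} show that a manifold of nonzero signature must have fixed points, but these can be isolated in any dimension divisible by four, as projective spaces show. In the known examples the price of a fixed set of large codimension is a large supply of cohomology. Kosniowski~\cite{Kos} conjectured that this is a general phenomenon for isolated fixed points.

The purpose of this paper is to show that the price must be paid on every oriented manifold of nonzero signature, whatever the shape of the fixed set. Let $b$ be an upper bound for the sum of the even Betti numbers of a closed oriented manifold~$M$ with a smooth circle action. In outline, the results are these.

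\begin{enumerate}
\item[I:] If $\sign(M)\neq 0$, some fixed component has nonzero signature and codimension at most a constant $N(b)$. See~\S\ref{sec:I}.
\item[II:] If $M$ is connected, the action is nontrivial, and the rational cohomology of $M$ vanishes in degrees $1,\dots,4N(b)$, then $\sign(M)=0$. See~\S\ref{sec:II}.
\item[III:] If the fixed points are isolated and $\sign(M)\ne0$, then $\dim M\le N(k)$, where $k$ is the number of distinct isotropy representations. The number of fixed points plays no role. See~\S\ref{sec:III}.
\end{enumerate}

Two limitations should be stated at the outset. The proof is a compactness argument and gives no explicit value for $N(b)$. In particular we do not obtain the \emph{linear} bound that Kosniowski predicted. Also, the theorems say nothing about the fixed sets of manifolds of signature zero.

\subsection*{Organization of the paper}
Section~\ref{sec:context} reviews earlier work and explains the strategy, and \S\ref{sec:results} states the theorems. In \S\ref{sec:sparse} we prove five elementary lemmas on polynomials. These are used in \S\ref{sec:poles} to control the poles of twisted signatures, and the theorems are deduced in~\S\ref{sec:proofs}. The appendix records the results that we quote.

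\subsection*{Conventions}
Manifolds and actions are smooth, $\T$ is the circle, and cohomology has rational coefficients. All components of $M$ have the same dimension, which we may take to be even. The group of $m$th roots of unity is $\bmu_m$. A Laurent polynomial is \emph{supported in} an interval if its exponents lie there, and $\|D\|$ is the sum of the absolute values of the coefficients of~$D$. For $D\ne0$ we put
$$
o_m(D)=\max\{r : (1-t^m)^r \text{ divides } D\}=\min_{\xi\in\bmu_m}\ord_\xi D ,
$$
and $o_m(0)=\infty$. A nonzero Laurent polynomial with $T$ terms has no zero of order $\ge T$ in $\C^\times$, by the Vandermonde determinant. We write $v(m)$ for the $2$-adic valuation of~$m$.

\section{Context and motivation}\label{sec:context}

\subsection{Towards a bound on the codimension}

Kosniowski's conjecture concerns unitary $\T$-manifolds with isolated fixed points that are not boundaries. It asserts that the number of fixed points is at least a linear function of the dimension~\cite{Kos}. Lower bounds under extra hypotheses on the Chern classes or Chern numbers were found by Pelayo and Tolman~\cite{PT}, Li and Liu~\cite{LL}, and Godinho, Pelayo and Sabatini~\cite{GPS}. For manifolds that are only oriented, the closest work is on three fixed points, due to Jang~\cite{Jang}, Wiemeler~\cite{Wiemeler}, and Dong and Wang~\cite{DW}. There the models are the projective planes of dimensions $4$, $8$ and $16$.

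For fixed sets of positive dimension, the classical results restrict the isotropy. For example, a semifree action on a manifold of nonzero signature has a fixed component of at least half the dimension~\cite{KU}. The following questions remove such restrictions. The first is the qualitative form of Kosniowski's problem for manifolds of nonzero signature, and the second is its extension to arbitrary fixed sets.

\begin{quest}\label{q1}
On oriented manifolds of nonzero signature, does the number of isolated fixed points tend to infinity with the dimension?
\end{quest}

\begin{quest}\label{q2}
On oriented manifolds of nonzero signature, is the codimension of the fixed set bounded in terms of the Betti numbers?
\end{quest}

We answer both affirmatively. Manifolds of nonzero signature can have very little cohomology, for instance total Betti number three in dimensions $32$, $128$ and $256$~\cite{KS}, so the action has to be used in an essential way.

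\subsection{Expectations from the fixed point formula}

The contribution of a fixed component to the equivariant signature is a product over the weight spaces of its normal bundle. A weight $w$ gives a factor $(t^w+1)/(t^w-1)$, with poles on $\bmu_w$. These poles cancel in the sum over components, even after twisting by bundles built from the tangent bundle. As in~\cite{PT,LL}, one can twist so as to isolate a component, at the cost of a denominator that measures how closely other components resemble it.

There are three obstacles. A few very large weights can be congruent to anything modulo the smaller ones, so they can absorb poles. The pole due to $w$ can be cancelled by a zero due to $w/2$, and this can repeat along a long chain $w,w/2,w/4,\dots$. Finally, the weight spaces have Chern classes, possibly in very high degree.

We therefore group together the components that share all but boundedly many weights. The contribution of a group is the product over its common weights times a rational function with few terms. We bound the poles of this contribution in three ways and then examine the largest common weights. An ultraproduct keeps track of the word ``boundedly''.

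\section{Detailed statements of results}\label{sec:results}

\subsection{Results I: the codimension bound}\label{sec:I}

Over the fixed set $M^\T$ there is a decomposition $TM\otimes\C=\bigoplus_{w\in\Z}N_w$, where $t\in\T$ acts on $N_w$ by $t^w$. Thus $N_0=TM^\T\otimes\C$, $N_{-w}=\overline{N}_w$, and the normal bundle of $M^\T$ is $\bigoplus_{w\ge1}N_w$. Put $x_{w,j}=\ch_j(N_w)\in H^{2j}(M^\T)$.

\begin{defn}
Let $A\subset H^{\rm ev}(M^\T)$ be the subalgebra generated by the $x_{w,j}$, graded so that $x_{w,j}\in A^j$. The \emph{length} of the action is $\dim_\Q A$.
\end{defn}

The length is at most $\dim H^{\rm ev}(M^\T)$, and this is at most $\dim H^{\rm ev}(M)$ by the localization theorem; see~\cite{AP}.

\begin{thm}\label{thm:main}
For every $b$ there is an integer $N(b)$ with the following property. If $\T$ acts with length at most $b$ on a closed oriented manifold $M$ with $\sign(M)\ne0$, then some component of $M^\T$ has nonzero signature and codimension at most $N(b)$. In particular this holds whenever $\dim H^{\rm ev}(M)\le b$.
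\end{thm}

\begin{rmk}
The rotations of $S^{2n}$ with two fixed points show that the hypothesis on the signature cannot be dropped. The linear actions on $\C P^{2n}$ with isolated fixed points show that the bound must depend on~$b$.
\end{rmk}

\subsection{Results II: a vanishing theorem}\label{sec:II}

\begin{thm}\label{thm:van}
Let $M$ be closed, connected and oriented, with $\dim H^{\rm ev}(M)\le b$ and $H^i(M)=0$ for $0<i\le 4N(b)$. If $M$ admits a nontrivial circle action, then $\sign(M)=0$.
\end{thm}

A closed oriented manifold with cohomology ring $\Q[x]/(x^{m+1})$, with $m>0$ even, has signature $\pm1$. So we obtain the following.

\begin{cor}
Let $m>0$ be even. A closed oriented manifold with cohomology ring $\Q[x]/(x^{m+1})$ and $\deg x>4N(m+1)$ admits no nontrivial circle action.
\end{cor}

\subsection{Results III: isolated fixed points}\label{sec:III}

When $M^\T$ is finite, $A$ is the algebra of functions on $M^\T$ that depend only on the isomorphism class of the real representation $T_pM$. Theorem~\ref{thm:main} then reads as follows.

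\begin{cor}\label{cor:iso}
Suppose $\T$ acts with isolated fixed points on a closed oriented manifold $M$ with $\sign(M)\neq0$. If the tangent representations at the fixed points fall into at most $k$ isomorphism classes, then $\dim M\le N(k)$.
\end{cor}

\begin{rmk}
The signature is congruent to the number of fixed points modulo~$2$, so the corollary includes all actions with an odd number of fixed points. It also applies to families in which the number of fixed points is unbounded.
\end{rmk}

\section{Zeros of sparse polynomials}\label{sec:sparse}

\subsection{Cyclotomic zeros}

The first lemma is a consequence of Mann's theorem, in the spirit of~\cite{CJ,FGS}.

\begin{lem}\label{lem:special}
For each $T$ there is $T'$ with the following property. Let $S=G/\prod_i(1-t^{u_i})$, where $0\ne G\in\Q[t^{\pm1}]$ has at most $T$ terms and the product has at most $T$ factors, with $u_i\ge1$.
\begin{enumerate}
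\item[(i)] There is a unique finitely supported function $n_S\colon\Z_{>0}\to\Z$ such that $\ord_\zeta S=\sum_{\zeta^a=1}n_S(a)$ for every root of unity $\zeta$. It satisfies $\sum_a|n_S(a)|\le T'$.
\item[(ii)] If $S$ is regular at $0$, at $\infty$, and at all roots of unity of order greater than $y$, then $n_S(a)=0$ for $a>T'4^{T'}y$.
\end{enumerate}
\end{lem}

We call the integers $a$ with $n_S(a)\ne0$ the \emph{special integers} of~$S$. Note that $n_{SS'}=n_S+n_{S'}$.

\begin{proof}
Uniqueness follows by descending induction on $a$. For existence it suffices to treat $G=\sum g_et^e$. Let $L$ be the product of the primes up to $T$. Let $\mathcal L$ be the set of products $cd$, where $c\mid L$ and $d$ is the greatest common divisor of a nonempty set of nonzero differences of exponents of $G$. Its size is bounded in terms of~$T$.

We claim that $\ord_\zeta G$ depends only on $\mathcal L_\zeta=\{a\in\mathcal L:\zeta^a=1\}$. This set determines the partition of the exponents into blocks under the relation $\zeta^{L(e-e')}=1$. By Theorem~\ref{thm:Mann}, the sum $\sum g_ee^h\zeta^e$ vanishes if and only if its part over each block vanishes. If all blocks are singletons, as happens when $\mathcal L_\zeta=\emptyset$, then $G(\zeta)\ne0$. Otherwise let $d$ be the greatest common divisor of the differences within blocks. Each block sum is a power of $\zeta$ times a rational Laurent polynomial in $\zeta^d$, so its vanishing depends only on the order of $\zeta^d$. That order is the least $c\mid L$ with $cd\in\mathcal L_\zeta$. Since $\ord_\zeta G$ is the least $h$ with $\sum g_ee^h\zeta^e\ne0$, the claim follows.

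So $\ord_\zeta G$ is a function of $\mathcal L_\zeta$ with values in $[0,T)$ that vanishes on the empty set. By M\"obius inversion it is a combination, with bounded integer coefficients, of the indicator functions of the conditions $Y\subset\mathcal L_\zeta$ for $\emptyset\ne Y\subset\mathcal L$. Such a condition says that $\zeta^{\gcd Y}=1$. This proves~(i).

For (ii), let $\zeta$ be a pole and let $d$ be the greatest common divisor of the special $a$ with $\zeta^a=1$. Then $\zeta\in\bmu_d$, and $S$ has the same order at a primitive $d$th root of unity as at $\zeta$. Hence $d\le y$. So $S$ has at most $T'2^{T'}y$ poles counted with multiplicity, and equally many zeros. Let $a$ be the largest special integer and suppose $a>y$. Then $n_S(a)$ is the order of $S$ at a primitive $a$th root of unity, so it is positive. Each other special $a'$ gives a subgroup $\bmu_a\cap\bmu_{a'}$ contained in a subgroup of $\bmu_a$ of prime index. At least $2^{-T'}a$ elements of $\bmu_a$ avoid all these subgroups, and they are zeros of~$S$. Thus $a\le T'4^{T'}y$.
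\end{proof}

The next lemma uses Hankel determinants, as in Prony's method.

\begin{lem}\label{lem:Hankel}
Let $V\subset\Q[t^{\pm1}]$ be a subspace of dimension at most $c$, supported in $[-y,y]$, and let $T\ge0$. There is a nonzero $\Delta\in\Q[t^{\pm1}]$ supported in $[-Cy,Cy]$, with $C=C(c,T)$, such that $1-t^m$ divides $\Delta$ whenever some $D\in V$ with more than $T$ terms is congruent modulo $1-t^m$ to a Laurent polynomial with at most $T$ terms.
\end{lem}

\begin{proof}
For $D=\sum d_wt^w$ put $H_D(t)=\det\big(D(t^{i+i'+1})\big)_{0\le i,i'\le T}$. The Cauchy--Binet formula gives
$$
H_D=\sum_{w_0<\dots<w_T}\ \prod_i d_{w_i}t^{w_i}\prod_{i<i'}(t^{w_{i'}}-t^{w_i})^2 .
$$
A summand has top exponent $\sum(2i+1)w_i$, which is strictly increasing in each $w_i$. So $H_D\ne0$ if $D$ has more than $T$ terms. If $D$ is congruent modulo $1-t^m$ to a polynomial with at most $T$ terms, the same formula shows that $H_D$ vanishes on $\bmu_m$.

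By multilinearity the $H_D$ span a space of dimension at most $c^{T+1}$, supported in $[-C'y,C'y]$ with $C'=(T+1)(2T+1)$. Choose a basis $H_1,\dots,H_q$ with distinct top exponents and put $\Delta=\det\big(H_i(t^l)\big)_{1\le i,l\le q}$, with $\Delta=1$ if $q=0$. The rearrangement inequality shows that $\Delta\ne0$. If a nontrivial combination of the $H_i$ vanishes on $\bmu_m$, then the rows are dependent at each point of $\bmu_m$, so $\Delta$ vanishes there.
\end{proof}

\subsection{Zeros of high order}

For a finite set $\J\subset\Z$ and an integer $J\ge0$, put $p(X)=\prod_{w\in\J}(X-w)^{J+1}$ and $\kappa=\deg p$.

\begin{lem}\label{lem:Wronskian}
Let $j_1,\dots,j_c\ge0$, and let $D_1,\dots,D_c\in\Q[t^{\pm1}]$ be supported in $[-y,y]$. Suppose that the $u^{j_l}D_l(t)$ are linearly independent modulo the span of the $u^jt^w$ with $w\in\J$ and $j\le J$. Then there are $C=C(c,\kappa)$ and a nonzero $W\in\Q[t^{\pm1}]$, supported in $[-Cy,Cy]$, such that
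$$
\ord_{u=0}\ p\Big(\frac d{du}\Big)\sum_l a_lu^{j_l}D_l(\xi e^u)\ \le\ j_i+\ord_\xi W+C
$$
for all $\xi\in\C^\times$, all $(a_l)\in\C^c$ and all $i$ with $a_i\ne0$.
\end{lem}

\begin{proof}
Give $\C[u^{\pm1},t^{\pm1}]$ the derivation $\partial$ with $\partial u=1$ and $\partial t=t$. For each $\xi$, the substitution $t=\xi e^u$ is injective and carries $\partial$ to $d/du$. In particular, linearly independent elements have nonzero Wronskian.

The hypothesis says that the $G_l=p(\partial)(u^{j_l}D_l)$ are linearly independent. For $r<c$, the powers of $u$ in $\partial^rG_l$ lie between $j_l-\kappa-c$ and $j_l$. So the Wronskian of the $G_l$ is $u^{\sum(j_l-\kappa-c)}P(u,t)$, where $P\neq0$ is a polynomial in $u$ of degree at most $d=c(\kappa+c)$ with coefficients supported in $[-cy,cy]$. Replace the $i$th column by the column of $\sum a_lG_l$ and compare orders at $u=0$ after substituting $t=\xi e^u$. This gives
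$$
\ord_{u=0}\sum a_lG_l(u,\xi e^u)\le j_i-\kappa+\ord_{u=0}P(u,\xi e^u).
$$

Let $U$ be the span of the products $u^rP_h(t)$, where $0\le r\le d$ and the $P_h$ are the coefficients of $P$. It contains $P$ and has dimension $q\le(d+1)^2$. The translations $u\mapsto u+{\rm const}$ commute with $\partial$ and act unipotently on $U$. Hence the Wronskian $W$ of a rational basis of $U$ is independent of $u$. It is a nonzero Laurent polynomial supported in $[-qcy,qcy]$. Taking $P$ as a basis element shows that $\ord_\xi W\ge\ord_{u=0}P(u,\xi e^u)-q$.
\end{proof}

The following is a form of Birkhoff's count of the sign changes of an interpolation kernel~\cite{Birkhoff}.

\begin{lem}\label{lem:Birkhoff}
Let $\Gamma(\pi)=\sum a_{w,j}\pi^{(j)}(w)$ be a functional on real polynomials with $T\ge1$ nonzero real coefficients, and let $j_0$ be the least order of derivative that occurs. If $\Gamma$ vanishes in degrees less than $h$, then $h<j_0+2T$.
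\end{lem}

\begin{proof}
We may assume $r_0=h-1-j_0\ge0$. For $0\le r\le r_0$ put
$$
K_r(x)=\sum_{j\le h-1-r}\ \sum_w a_{w,j}\frac{(w-x)_+^{\,h-1-r-j}}{(h-1-r-j)!}.
$$
By hypothesis $K_r$ vanishes to the left of all the points $w$, so it has compact support. Away from these points $K_{r+1}=-K_r'$. The number $T_r$ of jumps of $K_r$ is the number of terms of $\Gamma$ with $j=h-1-r$. The function $K_{r_0}$ is a nonzero step function, so no $K_r$ vanishes identically.

Let $A_r\ge 1$ be the greatest length of a sequence of points, distinct from the $w$, at which $K_r$ alternates strictly in sign. Add to such a sequence one point on each side of the support. We get $A_r+1$ intervals on which the increments of $K_r$ alternate in sign. On each interval free of jumps, $K_r'$ somewhere has the sign of the increment. Deleting $T_r$ terms from an alternating sequence shortens its longest alternating subsequence by at most $2T_r$. So $A_{r+1}\ge A_r+1-2T_r$ for $r<r_0$. Also $A_{r_0}\le T_{r_0}$. Summing gives $1+r_0\le 2T-T_{r_0}<2T$.
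\end{proof}

\subsection{Counting}

\begin{lem}\label{lem:count}
Let $Q\ne0$ be a Laurent polynomial with at most $P$ zeros in $\C^\times$ counted with multiplicity, where $P>0$. Put $E(m)=\sum_{i=0}^{v(m)}2^{-i}o_{m/2^i}(Q)$. Then $E(m)\le2P/m$, and for each $y>0$ at most $\lceil 4P/y\rceil^5$ integers $m\in[y,2y)$ have $E(m)\ge1$.
\end{lem}

\begin{proof}
For $\zeta\in\bmu_m$ put $g_m(\zeta)=o_{m/2^i}(Q)$, where $i\le v(m)$ is maximal with $\zeta\in\bmu_{m/2^i}$. Extend $g_m$ by zero. Then $g_m(\zeta)\le\ord_\zeta Q$, and each $i$ occurs for at least $m/2^{i+1}$ elements $\zeta$. So $mE(m)/2\le\sum_\zeta g_m(\zeta)\le P$, which is the first claim.

Let $m,m'$ have odd parts $u,u'$, and put $d=\gcd(u,u')$. The function $g_m$ on $\bmu_m=\bmu_{2^{v(m)}}\times\bmu_u$ depends only on the first coordinate. Hence its sum over $\bmu_m\cap\bmu_{m'}$ is at most $Pd/u$. By symmetry,
$$
\sum_\zeta\min(g_m,g_{m'})(\zeta)\le Pd/\max(u,u').
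$$
Put $h=\lceil4P/y\rceil$, and call $m,m'$ \emph{close} if $\max(u,u')\le h^2d$. An integer in $[y,2y)$ is determined by its odd part, so each is close to at most $h^4$ integers in this range. If the second claim fails, we can therefore choose $h$ integers $m\in[y,2y)$ with $E(m)\ge1$, no two of them close. For these,
$$
P\ge\sum_\zeta\max_m g_m(\zeta)\ge\frac{hy}2-\binom h2\frac P{h^2}>2P-\frac P2,
$$
which is absurd.
\end{proof}

\section{Poles of twisted signatures}\label{sec:poles}

\subsection{Twisting near a root of unity}

Consider an action of length at most $b$. The algebra $A^0$ has a basis of orthogonal idempotents $e_1,\dots,e_k$, with $k\le b$. We call the indices $i$ \emph{types}. Write $x_{w,0}=\sum_i\mu_i(w)e_i$ and $\chi_i=\sum_{w\in\Z}\mu_i(w)t^w$. A product of $b$ elements of positive degree in $A$ is zero. Since $\ch_j(N_w)$ is a polynomial in the Chern classes of $N_w$, which lie in $A$, we have
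\begin{equation}\label{eq:rank}
x_{w,j}e_i=0\qquad\text{for } j>b\,\mu_i(w).
\end{equation}
Put $\varphi(t)=(t+1)/(t-1)$ and $\ell_j=(t\,d/dt)^j\log\varphi$. For $j\ge1$, the function $\ell_j$ is rational, has poles only at $\pm1$, and vanishes at $0$ and $\infty$. The product over weight spaces in the signature formula is
$$
f=\prod_{w\ge1}\varphi(t^w)^{x_{w,0}}\cdot\exp\Big(\sum_{w\ge1}\sum_{j\ge1}x_{w,j}\,\ell_j(t^w)\Big)\in A\otimes\Q(t).
$$
Let $\lambda\colon A\to\Q$ be the functional of \S\ref{app:index}, extended linearly over functions of~$t$.

For $m\ge1$, $\rho\in\Z/m$ and $\pi\in\Q[X,z]$, define
$$
O_\rho(\pi)=\sum_{w\equiv\rho\ (m)}\ \sum_{j\ge0}x_{w,j}\,(\partial_X^j\pi)(wz,z)\in A[z].
$$
With $\deg z=1$, this is homogeneous of degree $h$ when $\pi$ is. Let $\O_m\subset A[z]$ be the $\Q[z]$-algebra generated by these elements.

\begin{lem}\label{lem:regular}
Let $\zeta$ be a primitive $m$th root of unity and set $t=\zeta e^z$. Then $\lambda(fO)$ is regular at $z=0$ for every $O\in\O_m$.
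\end{lem}

\begin{proof}
The element $\chi^{(l)}$ of Theorem~\ref{thm:index} becomes $\sum_\rho\sum_h\zeta^{l\rho}l^hO_\rho(X^h)/h!$. Modulo any fixed power of $z$ this sum is finite. The functions $l\mapsto\zeta^{l\rho}l^h$ on $\Z_{>0}$ are linearly independent. So each $O_\rho(X^h)$ is congruent, modulo that power of $z$, to a linear combination of the $\chi^{(l)}$. Take the power to exceed the order of the pole of $f$, and apply Theorem~\ref{thm:index}.
\end{proof}

\subsection{Classes and their common weights}\label{sec:classes}

Until the end of the proof of Theorem~\ref{thm:main}, we fix $b$ and work in the ultraproduct of a sequence of actions of length at most $b$. The words \emph{finite}, \emph{infinite} and \emph{infinitesimal}, and the symbols $\lesssim$, $\asymp$, $\ll$, have the meanings given in~\S\ref{app:ultra}.

Two types $i,i'$ are \emph{equivalent} if $\|\chi_i-\chi_{i'}\|$ is finite. For an equivalence class $\alpha$ put $e_\alpha=\sum_{i\in\alpha}e_i$ and $\mu_\alpha(w)=\min_{i\in\alpha}\mu_i(w)$. The \emph{common weights} of $\alpha$ are the integers $w\ge1$, each taken with multiplicity $\mu_\alpha(w)$. Each type in $\alpha$ has only finitely many further weights.

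Fix a finite $J\ge0$ that bounds all the finite $j$ with $A^j\ne0$. Thus any $j>J$ with $A^j\neq0$ is infinite. Call a finite set $\J=-\J\subset\Z$ \emph{admissible} if it contains $0$ and every $w$ for which $\mu_i(w)$ is not constant on some class. A pair $(w,j)$ with $j\ge1$ is \emph{outside} $\J$ if $w\notin\J$ or $j>J$. Let $L_\alpha^j$ be the span of the $x_{w,j}e_\alpha$ with $(w,j)$ outside $\J$, and let $L_\alpha=\bigoplus_{j\ge1}L^j_\alpha$.

Choose an admissible $\J_0$ that minimizes $\sum_\alpha\dim L_\alpha$. Every admissible $\J\supset\J_0$ then gives the same spaces, which we fix from now on. By~\eqref{eq:rank}, if $(w,j)$ is outside $\J$, $w\ne0$ and $x_{w,j}e_\alpha\ne0$, then
\begin{equation}\label{eq:support}
|w|\text{ is a common weight of }\alpha,\text{ of infinite multiplicity if }j>J.
\end{equation}
Let $\B_\alpha\subset Ae_\alpha$ be the algebra generated by $e_\alpha$ and $L_\alpha$, and let $\B=\bigoplus\B_\alpha$. We factor
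$$
fe_\alpha=R_\alpha\cdot\exp(Y_\alpha)\cdot h_\alpha ,\qquad R_\alpha=\prod_{w\ge1}\varphi(t^w)^{\mu_\alpha(w)} .
$$
Here $Y_\alpha$ is the sum of the $x_{w,j}e_\alpha\ell_j(t^w)$ over pairs outside $\J_0$ with $w\ge1$, and
$$
h_\alpha=\sum_{i\in\alpha}e_i\prod_{0<w\in\J_0}\varphi(t^w)^{\mu_i(w)-\mu_\alpha(w)}\exp\Big(\sum_{j=1}^Jx_{w,j}\ell_j(t^w)\Big).
$$

\begin{defn}
A class $\alpha$ is \emph{active} if $\lambda(h_\alpha\beta)\ne0$ for some $\beta\in\B_\alpha$. In that case, choose $\beta_\alpha$ of maximal degree among the monomials in homogeneous elements of $L_\alpha$ with this property, allowing the empty monomial $e_\alpha$. Put $S_\alpha=\lambda(h_\alpha\beta_\alpha)\neq0$.
\end{defn}

Since $Y_\alpha$ has coefficients of positive degree in $\B_\alpha$, we have
\begin{equation}\label{eq:active}
\lambda(f\beta_\alpha)=R_\alpha S_\alpha\quad(\alpha\text{ active}),\qquad \lambda(f\B_\alpha)=0\quad(\alpha\text{ not active}).
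\end{equation}
The function $S_\alpha$ is regular at $0$ and $\infty$, and it has the form required in Lemma~\ref{lem:special} with $T$ finite. Since $h_\alpha(\infty)=e_\alpha$, every class with $\lambda(e_\alpha)\ne0$ is active.

\subsection{The defect}

Consider sequences of distinct classes $\alpha_0,\dots,\alpha_n$, with $n\ge1$ and with $\alpha_0,\alpha_n$ active. Let $\D$ be the finite set of all sums
$$
D=\sum_{l=1}^n(\chi_{i_l}-\chi_{i'_l}),\qquad i_l\in\alpha_{l-1},\quad i_l'\in\alpha_l .
$$
Each such $D$ differs from $\chi_{i_1}-\chi_{i_n'}$ by a polynomial of finite norm, so $\|D\|$ is infinite. Put $r(m)=\max_{D\in\D}o_m(D)$, with $r(m)=0$ if $\D$ is empty.

For an active class $\alpha$, let $d_\alpha(m)$ be the least $d\ge0$ such that
$$
z^dL_\alpha\subset e_\alpha\big(\O_m\cap\B[z]\big).
$$
Such a $d$ exists by the proof of Proposition~\ref{prop:est}(iii) below. The \emph{defect} of $\alpha$ at $m$ is
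$$
\delta_\alpha(m)=b^2r(m)+b\,d_\alpha(m).
$$

\begin{prop}\label{prop:pole}
If $\alpha$ is active, the pole of $R_\alpha S_\alpha$ at a primitive $m$th root of unity has order at most $\delta_\alpha(m)$.
\end{prop}

\begin{proof}
Write $r=r(m)$. Join two classes if they contain types $i,i'$ with $o_m(\chi_i-\chi_{i'})>r$. Let $I$ be the set of types in the connected component of $\alpha$, and put $e_I=\sum_{i\in I}e_i$. By the definition of $r$, the only active class in $I$ is $\alpha$.

Let $i\in I$ and $i'\notin I$. Since $o_m(\chi_i-\chi_{i'})\le r$, there are $\rho$ and $h\le r$ with $\sum_{w\equiv\rho}(\mu_i(w)-\mu_{i'}(w))w^h\ne0$. Take a generic rational combination $Z\in\O_m$ of the elements $z^{r-h}O_\rho(X^h)$ with $h\le r$. Its component in $A^0[z]$ is $z^r\sum c_ie_i$, where $c_i\ne c_{i'}$ whenever $i\in I$ and $i'\notin I$. Moreover $(z^{-r}Z-c_i)^be_i=0$ for all $i$. Choose a polynomial $P$ of degree less than $b^2$ that is $1$ modulo $(X-c_i)^b$ for $i\in I$, and $0$ modulo $(X-c_i)^b$ for $i\notin I$. Then
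$$
z^{b^2r}e_I=z^{b^2r}P(z^{-r}Z)\in\O_m .
$$

The monomial $\beta_\alpha$ has fewer than $b$ factors. So there is $O\in\O_m\cap\B[z]$ with $e_\alpha O=z^{b\,d_\alpha(m)}\beta_\alpha$. By~\eqref{eq:active},
$$
\lambda\big(f\cdot z^{b^2r}e_I\,O\big)=z^{\delta_\alpha(m)}R_\alpha S_\alpha ,
$$
and this is regular at $z=0$ by Lemma~\ref{lem:regular}.
\end{proof}

\subsection{Three estimates for the defect}

Let $\Omega$ be the set consisting of $0$ and the integers $\pm w$, where $w$ is a common weight of an active class. Let $T(m)\ge1$ be the largest number of elements of $\Omega$ in one residue class modulo~$m$.

\begin{prop}\label{prop:est}
Let $s>0$ be such that only finitely many common weights of active classes, counted with multiplicity, exceed $s$. Let $\alpha$ be active.
\begin{enumerate}
\item[(i)] $\delta_\alpha(m)=0$ for $m>2s$.
\item[(ii)] There is a nonzero Laurent polynomial $Q$, supported in an interval of length $\lesssim s$, with $\delta_\alpha(m)\le o_m(Q)$ for all~$m$.
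\item[(iii)] $\delta_\alpha(m)\lesssim T(m)$, uniformly in~$m$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $o_m(QQ')\ge o_m(Q)+o_m(Q')$, it suffices to prove the three statements for each $o_m(D)$ with $D\in\D$, and for $d_\alpha(m)$.

\emph{The polynomials $D$.} Write $D=D_0+D_1$, where $D_0$ is the part supported in $[-s,s]$. Then $\|D_1\|$ is finite and $\|D_0\|$ is infinite. Let $T_1$ be the number of terms of $D_1$, which is finite because the coefficients are integers. If $1-t^m$ divides $D$, then $D_0\equiv-D_1$ modulo $1-t^m$. Comparing norms shows that $m$ divides a nonzero difference of exponents of $D_0$. This gives~(i).

It also gives a nonzero $\Delta$, supported in an interval of length $\lesssim s$, with $o_m(\Delta)\ge1$ whenever $o_m(D)\ge1$. Indeed, if $D_0$ has more than $T_1$ terms we use Lemma~\ref{lem:Hankel}. Otherwise we take the product of the $1-t^{e-e'}$ over pairs of exponents $e>e'$ of~$D_0$. Next let $D'=\prod_e(t\,d/dt-e)D$, where $e$ runs over the exponents of $D_1$. As $D_0\ne0$, the polynomial $D'$ is nonzero, and it is supported in $[-s,s]$. We have $o_m(D)\le o_m(D')+T_1$. Hence $o_m(D)\le o_m(D'\Delta^{T_1})$, which is~(ii).

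Finally, $(1-t^m)^r$ divides $D$ only if it divides the part of $D$ with exponents in each residue class. All but finitely many exponents of $D$ lie in $\Omega$, so (iii) follows.

\emph{When $d_\alpha(m)$ vanishes.} Let $\J$ be the union of $\J_0$ with the elements of $\Omega$ outside $[-s,s]$. Put $p(X,z)=\prod_{w\in\J}(X-wz)^{J+1}$, of finite degree $\kappa$. The element $O_\rho(\pi)$ lies in $\B[z]$ in two cases: when $\rho$ does not meet $\J$, and when $p$ divides $\pi$. In both cases the terms with $w\in\J$ and $j\le J$ are absent.

For a linear form $\omega\ne0$ on $L^j_\alpha$, put $D_\omega=\sum\omega(x_{w,j}e_\alpha)t^w$, summed over the $w$ with $(w,j)$ outside $\J$. By~\eqref{eq:support} it is supported in $[-s,s]$. It is nonzero, and for $j\le J$ it has infinitely many terms, by the minimality of~$\J_0$.

Call a residue $\rho$ \emph{usable} for $j$ if $j>J$ or $\rho$ does not meet $\J$. Suppose that for every $j\ge1$ the vectors $\sum_{w\equiv\rho}x_{w,j}e_\alpha$, with $\rho$ usable, span $L^j_\alpha$. Then $d_\alpha(m)=0$, by induction on $j$. To see this, assume $L^j_\alpha\neq0$ and take $\pi=X^j$ if $j\le J$, or $\pi=X^{j-\kappa}p$ if $j>J$. The latter is allowed because $j$ is then infinite. For usable $\rho$ we have $O_\rho(\pi)\in\B[z]$, and $e_\alpha O_\rho(\pi)/j!$ is the given vector plus a $\Q[z]$-combination of $e_\alpha$ and of elements of $L_\alpha$ of lower degree.

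Consequently, if $d_\alpha(m)>0$, then some $D_\omega$ is congruent modulo $1-t^m$ to a polynomial with at most $|\J|$ terms (if $j\le J$) or to zero (if $j>J$). This is impossible for $m>2s$, which proves~(i). Applying Lemma~\ref{lem:Hankel} in each degree $j$ and multiplying, we also get a nonzero $\Delta$, supported in an interval of length $\lesssim s$, with $o_m(\Delta)\ge1$ whenever $d_\alpha(m)\ge1$.

\emph{The size of $d_\alpha(m)$.} Let $d\ge\kappa$ and $x\in L^j_\alpha$, and suppose that $z^dx\notin e_\alpha(\O_m\cap\B[z])$. Then $z^dx$ is not in the span of $z^{d+j}e_\alpha$ and the elements $e_\alpha O_\rho(\pi)$, where $\pi$ is a homogeneous multiple of $p$ of degree $d+j$. Set $z=1$. By duality there is a linear form $\omega$ on $L_\alpha$, with $\omega(x)\ne0$, such that for every $\rho$ the functional
$$
\Gamma_\rho(\pi)=\sum_{\substack{(w,j')\text{ outside }\J\\ w\equiv\rho}}\omega(x_{w,j'}e_\alpha)\,\pi^{(j')}(w)
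$$
vanishes on all multiples of $p(X,1)$ of degree at most $d+j$.

Since $\omega(x)\neq0$, some $\Gamma_\rho$ has a nonzero term with $j'=j$. It has at most $bT(m)$ terms, by~\eqref{eq:support}. By Hermite interpolation, it agrees in degrees $\le d+j$ with a combination of the $\kappa$ functionals $\pi^{(j')}(w)$ for $w\in\J$ and $j'\le J$. Applying Lemma~\ref{lem:Birkhoff} to the difference gives $d<2(bT(m)+\kappa)$. Hence $d_\alpha(m)\le2(bT(m)+\kappa)$, which is~(iii).

Now let $\omega_1,\dots,\omega_c$ be a homogeneous basis of the dual of $L_\alpha$, of degrees $j_1,\dots,j_c$, and write $\omega=\sum a_l\omega_l$. Some $a_i$ with $j_i=j$ is nonzero. For $\xi\in\bmu_m$ we have
$$
\sum_\rho\xi^\rho\,\Gamma_\rho\big(p(X,1)e^{uX}\big)=p\Big(\frac d{du},1\Big)\sum_la_lu^{j_l}D_{\omega_l}(\xi e^u),
$$
and the left side vanishes at $u=0$ to order greater than $d+j-\kappa$. The $D_{\omega_l}$ satisfy the hypothesis of Lemma~\ref{lem:Wronskian} and do not depend on $m$. That lemma gives $d<\ord_\xi W+C+\kappa$ for all $\xi\in\bmu_m$, with $C$ finite and $W$ independent of $m$. So $d_\alpha(m)\le o_m(W)+C'$ for a finite integer $C'$. Therefore $d_\alpha(m)\le o_m(W\Delta^{C'})$, which is~(ii).
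\end{proof}

\section{Bounding the codimension}\label{sec:proofs}

\subsection{The largest common weights}

\begin{prop}\label{prop:key}
An active class has only finitely many common weights, counted with multiplicity.
\end{prop}

\begin{proof}
Suppose not. List the common weights of all the active classes, with multiplicity, as $w_1\ge w_2\ge\cdots$. Let $\Sigma$ be the finite set of all special integers of the functions $S_\alpha$.

\emph{Step 1: a choice of scale.} Consider the $\asymp$-classes of the $w_i$ with $i$ finite. If there are finitely many, choose the last one. If there are infinitely many, choose one containing no element of $\Sigma$. Let $s$ be the first $w_i$ in the chosen class. Only finitely many weights in the list exceed $s$, and these are $\gg s$. Moreover one of the following holds:
\begin{enumerate}
\item[(a)] infinitely many $w_i$ are $\asymp s$;
\item[(b)] no element of $\Sigma$ is $\asymp s$.
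\end{enumerate}
For each active $\alpha$, move the factors $\varphi(t^w)$ with $w>s$ from $R_\alpha$ to $S_\alpha$, keeping the notation. The product $R_\alpha S_\alpha$ is unchanged, and Lemma~\ref{lem:special} still applies to $S_\alpha$. Since $\varphi(t^w)=-(1-t^{2w})/(1-t^w)^2$, every new special integer is $\gg s$.

At a root of unity of order greater than $2s$, the function $R_\alpha$ has neither a zero nor a pole. By Propositions~\ref{prop:pole} and~\ref{prop:est}(i), $S_\alpha$ is regular there. By Lemma~\ref{lem:special}(ii), all special integers of $S_\alpha$ are $\lesssim s$, and so they lie in $\Sigma$. Let $q_\alpha(m)\ge0$ be the order of the zero of $S_\alpha$ at a primitive $m$th root of unity, with $q_\alpha(m)=0$ at a pole. There is a finite integer $q$ with $q_\alpha(m)\le q$ for all $\alpha$ and $m$, and
\begin{equation}\label{eq:q}
q_\alpha(m)>0\ \Longrightarrow\ m\text{ divides some }a\in\Sigma\text{ with }a\lesssim s .
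\end{equation}

\emph{Step 2: counting weights.} Let $c_\alpha(m)$ be the number of common weights $w\le s$ of $\alpha$ that are divisible by $m$, counted with multiplicity. The order of the pole of $R_\alpha$ at a primitive $m$th root of unity is
$$
\nu_\alpha(m)=\begin{cases}c_\alpha(m)&m\text{ odd},\\ 2c_\alpha(m)-c_\alpha(m/2)&m\text{ even}.\end{cases}
$$
Proposition~\ref{prop:pole} says that $\nu_\alpha\le q_\alpha+\delta_\alpha$. Solving the recursion for $c_\alpha$ gives
\begin{equation}\label{eq:main}
c_\alpha(m)\le\sum_{i=0}^{v(m)}2^{-i}\big(q_\alpha(m/2^i)+\delta_\alpha(m/2^i)\big).
\end{equation}
Multiply the polynomial of Proposition~\ref{prop:est}(ii) by $(1-t^a)^q$ for each special integer $a$ of $S_\alpha$. The result is a nonzero $Q$ with $\lesssim s$ zeros in $\C^\times$ and with $q_\alpha(m)+\delta_\alpha(m)\le o_m(Q)$ for all $m$. By~\eqref{eq:main} and Lemma~\ref{lem:count}, a common weight $w\le s$ has multiplicity $\lesssim s/w$. Summing the second bound in that lemma over dyadic intervals gives
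\begin{equation}\label{eq:growth}
\#\{w\in\Omega:|w|\ge y\}\lesssim(s/y)^5\qquad(0<y\le s),
\end{equation}
uniformly in~$y$.

\emph{Step 3: the defects are negligible.} Let $m\le s$ and $m\asymp s$. For finite $i$, Step~2 shows that only finitely many weights in the list exceed $m/(3\cdot2^i)$. Proposition~\ref{prop:est}(i), applied with this value in place of $s$, gives $\delta_\alpha(m/2^i)=0$ for all finite $i\le v(m)$.

For any $m'\le s$, apply~\eqref{eq:growth} with $y=s^{5/6}m'^{\,1/6}$. It gives
$$
T(m')\lesssim(s/y)^5+y/m'+1\lesssim(s/m')^{5/6}.
$$
So $2^{-i}\delta_\alpha(m/2^i)\lesssim2^{-i/6}$ uniformly in $i$, by Proposition~\ref{prop:est}(iii). Since the terms with finite $i$ vanish, $\sum_i2^{-i}\delta_\alpha(m/2^i)$ is infinitesimal. Thus~\eqref{eq:main} becomes
\begin{equation}\label{eq:final}
c_\alpha(m)\le\frac14+\sum_{i=0}^{v(m)}2^{-i}q_\alpha(m/2^i)\le\frac14+2q\qquad(m\le s,\ m\asymp s).
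\end{equation}

\emph{Step 4: the contradiction.} Choose a finite $i_0$ with $2^{-i_0}q\le1/2$. Let $w\asymp s$ be a common weight of an active class $\alpha$, so that $w\le s$ and $c_\alpha(w)\ge1$. By~\eqref{eq:final}, $q_\alpha(w/2^i)>0$ for some $i\le i_0$. By~\eqref{eq:q}, $w$ divides $2^{i_0}a$ for some $a\in\Sigma$ with $a\lesssim s$, and then necessarily $a\asymp s$. Taking $w=s$ rules out~(b).

In case (a), there are $2q+1$ common weights $\asymp s$ of one active class $\alpha$, counted with multiplicity, that divide the same number $2^{i_0}a\asymp s$. Each is this number divided by a finite integer, so their greatest common divisor $m$ is $\asymp s$. Then $c_\alpha(m)\ge2q+1$, contradicting~\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails for some $b$. Then for each $n$ there is an action of length at most $b$, on a manifold of nonzero signature, in which every fixed component of nonzero signature has codimension greater than $n$. Form the ultraproduct of this sequence. By Theorem~\ref{thm:index}, $\sum_\alpha\lambda(e_\alpha)=\lambda(1)\ne0$. So some class has $\lambda(e_\alpha)\ne0$, and it is active. By Proposition~\ref{prop:key}, every type in $\alpha$ has finite codimension $2\sum_{w\ge1}\mu_i(w)$. For one of these types $\lambda(e_i)\ne0$, and $\lambda(e_i)$ is the sum of the signatures of the components of type $i$. Hence a component of finite codimension has nonzero signature, contrary to the choice of the sequence.
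\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
Suppose $\sign(M)\ne0$ and write $N=N(b)$. By Theorem~\ref{thm:main} there is a fixed component $F$ with $\sign(F)\ne0$ and codimension $2q\le N$. The action is nontrivial and $M$ is connected, so $q\ge1$. By the Serre spectral sequence, every class in $H^i_\T(M)$ with $i\le4N$ comes from $H^*(B\T)=\Q[z]$.

In particular the equivariant Thom class of $F$ is a multiple of $z^q$. Its restriction to $F$ is nonzero and its restriction to any other fixed component is zero. So $M^\T=F$.

Likewise, the equivariant class $\ch_{2r}(TM\otimes\C)$ is a multiple of $z^{2r}$ for $r\le N$. Restrict it to $F$ and take the component in $H^{2j}(F)z^{2r-j}$. This gives
$$
\sum_{w\ge1}w^{2r-j}x_{w,j}=0\qquad(1\le j<2r,\ r\le N).
$$
There are at most $q$ distinct normal weights. Taking $r=q+1,\dots,2q$ and using the Vandermonde determinant, we find that $x_{w,j}=0$ for $w\ge1$ and $1\le j\le q$. These bundles $N_w$ have rank at most $q$, so all their rational Chern classes of positive degree vanish. Theorem~\ref{thm:index} now gives
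$$
\sign(M)=\sign(F)\prod_{w\ge1}\varphi(t^w)^{\operatorname{rank}N_w}.
$$
The right side has a pole at $t=1$, a contradiction.
\end{proof}

\appendix
\section{Quoted results}

\subsection{The twisted signature formula}\label{app:index}

Orient each fixed component $F$ compatibly with the orientation of $M$ and the complex structure on $\bigoplus_{w\ge1}N_w$. If $\pm\eta_i$ are the formal Chern roots of $TF\otimes\C$, define
$$
\lambda(a)=\sum_F\int_Fa\cdot\prod_i\frac{\eta_i}{\tanh(\eta_i/2)} .
$$
The value of $\lambda$ on the characteristic function of $F$ is $\sign(F)$. The element $f$ of \S\ref{sec:poles} is the product of the $\varphi(t^we^y)$ over $w\ge1$ and the Chern roots $y$ of $N_w$. The restriction to $M^\T$ of the equivariant Chern character of the Adams operation $\psi^l(TM\otimes\C)$ is
$$
\chi^{(l)}=\sum_{w,j}x_{w,j}\,l^jt^{lw}.
$$

\begin{thm}[Atiyah--Singer~\cite{AS}; see also~\cite{AB,AH}]\label{thm:index}
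For every polynomial $P$, the rational function $\lambda\big(f\cdot P(\chi^{(1)},\chi^{(2)},\dots)\big)$ is a Laurent polynomial in $t$. Moreover $\sign(M)=\lambda(f)=\lambda(1)$.
\end{thm}

For a monomial $P$, the function is the character of the index of the signature operator twisted by the corresponding virtual bundle. For $P=1$ it is bounded at $0$ and $\infty$, hence constant, and $f(\infty)=1$.

\subsection{Sums of roots of unity}

\begin{thm}[Mann~\cite{Mann}]\label{thm:Mann}
Let $\sum_{i=1}^Ta_i\xi_i=0$, where the $a_i$ are nonzero rational numbers and the $\xi_i$ are roots of unity. If no proper nonempty subsum vanishes, then $(\xi_i/\xi_j)^L=1$ for all $i,j$, where $L$ is the product of the primes up to~$T$.
\end{thm}

\subsection{Ultraproducts}\label{app:ultra}

Fix a nonprincipal ultrafilter on the natural numbers; see~\cite{Goldblatt}. In \S\ref{sec:classes} and afterwards, integers, rational numbers, polynomials and the data $(A,\lambda,x_{w,j})$ are equivalence classes of sequences of such objects. A number is \emph{finite} if its absolute value is at most an ordinary integer, and \emph{infinite} otherwise. It is \emph{infinitesimal} if its absolute value is less than every positive ordinary real number. A set is finite if it has an ordinary finite number of elements.

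For positive $a$ and $a'$, we write $a\lesssim a'$ if $a/a'$ is finite, $a\asymp a'$ if $a\lesssim a'\lesssim a$, and $a\ll a'$ if $a/a'$ is infinitesimal. The lemmas of \S\ref{sec:sparse}, Lemma~\ref{lem:regular} and Theorem~\ref{thm:index} hold in the ultraproduct by \L o\'s's theorem. Their constants are finite whenever the parameters on which they depend are finite.

\end{document}
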